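\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CX}{{\mathcal X}}
\newcommand{\SA}{{\mathscr A}}
\newcommand{\SK}{{\mathscr K}}
\newcommand{\SZ}{{\mathscr Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\DQ}{{\mathbb Q}}
\newcommand{\fin}{{\mathrm{fin}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ol}{\overline}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\qchoose}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Quantum tilting modules as unimodular lattices}
\author{Claude}
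\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fiebig's theorem on the existence and classification
of tilting modules for quantum groups over local Noetherian domains of quantum
characteristic $0$. The indecomposable tilting module is written down as a
lattice in a semisimple module over the quotient field. It arises from the Weyl
module by a gluing step that makes the contravariant form unimodular at one
dominant weight at a time. We also recover the equivalence between tilting
modules and finitely generated maximal objects in Fiebig's model category. No
Ext groups occur.

MSC classes (2020): 17B10, 17B37
\end{abstract}

\maketitle

\section{Introduction}

Let $\SA$ be a local Noetherian domain that is a $\DZ[v,v^{-1}]$-algebra of
quantum characteristic $0$, and let $U$ be the quantum group with divided powers
over $\SA$ of a finite root system. A $U$-module is called \emph{tilting} if both
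it and its contravariant dual have a finite filtration by Weyl modules. Fiebig
proved \cite[Theorem 9.1]{F} that each dominant weight $\lambda$ is the highest
weight of a self-dual tilting module $T(\lambda)$ with local endomorphism ring,
that every tilting module is a direct sum of these, and that tilting modules
correspond to the finitely generated maximal objects in a category $\CX$ of
graded spaces with operators. The purpose of this article is a short proof of
all three statements. They are collected in Theorem \ref{thm-main}.

Two methods are available in the literature. The first goes back to Ringel
\cite{Ri} and Donkin \cite{Dk}, and is carried out over principal ideal domains
in \cite[Appendix E]{J2}. One enlarges a Weyl module until certain
$\Ext^1$-groups vanish, and then uses a cohomological criterion to show that the
result has a dual Weyl filtration. Rouquier \cite[Lemma 4.21, Proposition
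4.26]{Ro} and Cruz \cite[Section 4]{C} developed this for split
quasi-hereditary algebras over Noetherian rings. It applies to $U$ through the
quasi-hereditary structure of the generalized $q$-Schur algebras
(cf.~\cite{Dt}). The second method is that of \cite{F}, which builds on
\cite{F1,F2}. There one constructs minimal and maximal extensions in truncations
of $\CX$, and proves in turn that the resulting objects are $U$-modules, are of
finite rank, have Weyl filtrations and are self-dual.

We work instead with lattices in finite dimensional modules over the quotient
field of $\SA$. Suppose that $M$ has a Weyl filtration and a contravariant form
$b$ that is unimodular at all weights above a dominant weight $\mu$. Then the
raising operators send the dual lattice of $M_\mu$ into $M$. We take suitable
vectors $y_j$ of the dual lattice, add new highest weight vectors $w_j$ with
$b(w_i,w_j)=-b(y_i,y_j)$, and adjoin the sums $y_j+w_j$ to $M$. This adds copies
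of the Weyl module with highest weight $\mu$ and makes the form unimodular at
$\mu$. Finitely many such steps lead from the Weyl module to $T(\lambda)$.

Every stage is a $U$-module of finite rank with a Weyl filtration, and the last
stage is visibly self-dual. So we need neither Ext groups and quasi-hereditary
algebras, nor the extension functors, the realization theorem and the finiteness
theorem of \cite{F}. We do not even need a criterion for the existence of a Weyl
filtration. Beyond the definition of $U$ and its triangular decomposition we
quote two standard facts, (Q1) and (Q2) in Section \ref{subsec-facts}. Neither
concerns tilting modules, and both enter \cite{F} as well, the second by way of
\cite{RH}.

Several ideas are borrowed. Gluing along the dual lattice is classical for
integral quadratic forms (\cite[Chapter 4]{CS}, \cite{N}). The induction down
the dominant weights is that of Ringel and Donkin. The closest earlier work is
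\cite[Proposition 8.5]{F}, where the radical of a form on an abstract weight
space is paired with new basis vectors. Our Gram matrix has the same shape, and
our argument for the locality of $\End(T(\lambda))$ is taken from there.
Lemma \ref{lem-ext} condenses \cite[Proposition 3.1, Lemma 3.4]{F}, and the
counting in Lemma \ref{lem-Weyl} follows \cite[1.22]{APW} and
\cite[Lemma 6.4]{F}. Our contribution is to realize the enlargement as a gluing
inside a semisimple module, which makes the remaining machinery unnecessary. No
result of \cite{F} is assumed.

\section{Graded spaces and Weyl modules}

In this section we fix the notation and show how to recognize a Weyl module.

\subsection{The ground ring}
Fix a finite root system with basis $\Pi$ and weight lattice $X$, ordered in the
usual way. Let $d_\alpha\in\{1,2,3\}$, $\alpha\in\Pi$, be the integers that
symmetrize the Cartan matrix. Set $\SZ=\DZ[v,v^{-1}]$ and
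$v_\alpha=v^{d_\alpha}$. We write $[n]_d=(v^{dn}-v^{-dn})/(v^d-v^{-d})$, and
$\qchoose{c}{m}_\alpha$ for the quantum binomial coefficient formed from the
$[n]_{d_\alpha}$.

Throughout, $\SA$ is a $\SZ$-algebra that is a local Noetherian domain and is
\emph{generic} (of quantum characteristic $0$), which means that $[n]_d\ne0$ in
$\SA$ for all $n,d>0$. Let $\SK$ be its quotient field and $\fm$ its maximal
ideal. For an $\SA$-module $M$ we set $M_\SK=M\otimes_\SA\SK$ and
$\ol M=M/\fm M$. Recall that direct summands of free $\SA$-modules of finite rank
are free.

\subsection{Spaces with operators}
A \emph{space with operators} is an $X$-graded $\SA$-module $M=\bigoplus M_\mu$
with linear operators $E_{\alpha,n}$ and $F_{\alpha,n}$ of degree $n\alpha$ and
$-n\alpha$, for $\alpha\in\Pi$ and $n>0$, subject to two conditions. First, each
$\mu\in X$ lies below only finitely many \emph{weights} of $M$, i.e.~elements
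$\nu$ with $M_\nu\neq0$. Second, for $x\in M_\nu$,
\begin{equation}\label{eq-comm}
\begin{aligned}
E_{\alpha,m}F_{\beta,n}x&=F_{\beta,n}E_{\alpha,m}x\qquad\text{if $\alpha\ne\beta$},\\
E_{\alpha,m}F_{\alpha,n}x&=\sum_{r=0}^{\min(m,n)}
\qchoose{\lgl\nu,\alpha^\vee\rgl+m-n}{r}_\alpha F_{\alpha,n-r}E_{\alpha,m-r}x,
\end{aligned}
\end{equation}
where $E_{\alpha,0}=F_{\alpha,0}=1$. Morphisms are the graded linear maps that
commute with the operators. Set
$M_{\delta\mu}=\bigoplus_{\alpha\in\Pi,\,n>0}M_{\mu+n\alpha}$. The operators
assemble to maps
\[
E_\mu\colon M_\mu\to M_{\delta\mu},\qquad F_\mu\colon M_{\delta\mu}\to M_\mu .
\]
The elements of $\ker E_\mu$ are the \emph{primitive} vectors of weight $\mu$.
The following lemma is well known.

\begin{lemma}\label{lem-prim}
Let $M$ be a space with operators that has finitely many weights, and let
$x\in M_\lambda$ be primitive. Then $F_{\alpha,n}x=0$ for all $n\ge0$ with
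$n>\lgl\lambda,\alpha^\vee\rgl$. In particular, $\lambda$ is dominant if $x\ne0$.
\end{lemma}

\begin{proof}
Set $y=F_{\alpha,n}x$ and $c=\lgl\lambda,\alpha^\vee\rgl-n<0$. By
\eqref{eq-comm}, $\qchoose{c}{m}_\alpha y=E_{\alpha,m}F_{\alpha,m+n}x$, which is
zero for all large $m$. The identity
\[
\qchoose{c+1}{m}_\alpha=v_\alpha^{-m}\qchoose{c}{m}_\alpha
+v_\alpha^{c+1-m}\qchoose{c}{m-1}_\alpha
\]
allows us to raise $c$ step by step to $-1$. So $\qchoose{-1}{m}_\alpha y=0$ for
all large $m$. As $\qchoose{-1}{m}_\alpha=(-1)^m$, we get $y=0$.
\end{proof}

\subsection{Two facts on quantum groups}\label{subsec-facts}
Let $U_\SZ$ be Lusztig's quantum group \cite{L1}, and let
$U=U_\SZ\otimes_\SZ\SA=U^-U^0U^+$. The algebras $U^+$ and $U^-$ are generated by
the divided powers $e_\alpha^{[n]}$ and $f_\alpha^{[n]}$, resp. Each $\mu\in X$
defines a character $\chi_\mu$ of $U^0$ \cite[Lemma 1.1]{APW}.

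By a \emph{module} we mean an $X$-graded $U$-module $M$ with finitely many
weights, such that $U^0$ acts on $M_\mu$ through $\chi_\mu$, and
$e_\alpha^{[n]}$, $f_\alpha^{[n]}$ act by operators $E_{\alpha,n}$,
$F_{\alpha,n}$ of degree $n\alpha$, $-n\alpha$. We allow $\SA$-torsion, so that
quotients such as $\ol M$ are modules too. Submodules and homomorphisms are
graded. (For torsion free modules the grading is the weight decomposition, and
every $U$-linear map preserves it, because the $\chi_\mu$ are distinct.) The
relations \eqref{eq-comm} hold in every module \cite[6.5]{L1}. Since $U$ is
generated by $U^0$ and the divided powers, we obtain a fully faithful forgetful
functor $\mathsf S$ from modules to spaces with operators.

For dominant $\lambda$ let $D(\lambda)$ be the number given by Weyl's dimension
formula. We use the following results.
\begin{enumerate}
\item[(Q1)] The finite dimensional modules over $U_\SK$ are semisimple. The
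simple ones are the highest weight modules $L(\lambda)$ with $\lambda$ dominant,
and $\dim L(\lambda)=D(\lambda)$.
\item[(Q2)] For dominant $\lambda$, the quotient of $U_\SZ^-$ by the left ideal
generated by the $f_\alpha^{[n]}$ with $\alpha\in\Pi$ and
$n>\lgl\lambda,\alpha^\vee\rgl$ is free over $\SZ$ of rank $D(\lambda)$.
\end{enumerate}
For (Q1) note that the image of $v$ in $\SK$ is either not a root of unity, or
it is $\pm1$ and $\SK$ has characteristic $0$. For the first case see
\cite[Chapter 5 and 6.26]{J1} and \cite{APW}. The second is the classical case,
see \cite[33.2]{L2} for the sign. Statement (Q2) is contained in
\cite[Theorems 14.3.2 and 14.4.11]{L2}: the left ideal is spanned by a subset of
the canonical basis, and the complement of this subset yields a basis of the
simple module over $\DQ(v)$.

If $V$ is a finite dimensional module over $U_\SK$, then
\begin{equation}\label{eq-dec}
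V_\mu=\ker E_\mu\oplus\im F_\mu\qquad\text{for all $\mu\in X$}.
\end{equation}
Indeed, by (Q1) we can assume that $V=L(\lambda)$. Then $\im F_\lambda=0$ and
$\ker E_\lambda=V_\lambda$, while $\im F_\mu=V_\mu$ and $\ker E_\mu=0$ for
$\mu\ne\lambda$.

\subsection{Weyl modules}
For dominant $\lambda$ fix a non-zero vector $w_\lambda\in L(\lambda)_\lambda$.
The \emph{Weyl module} is $W(\lambda)=Uw_\lambda\subset L(\lambda)$. A \emph{Weyl
filtration} is a finite filtration whose subquotients are Weyl modules.

\begin{lemma}\label{lem-Weyl}
Let $x$ be a primitive vector of weight $\lambda$ in a module, and suppose that
$x$ is not a torsion element. Then $Ux$ is isomorphic to $W(\lambda)$ and is free
over $\SA$ of rank $D(\lambda)$.
\end{lemma}

\begin{proof}
We have $Ux=U^-x$. By Lemma \ref{lem-prim} and (Q2), $\lambda$ is dominant and
$Ux$ is spanned over $\SA$ by $D(\lambda)$ elements. Now $(Ux)_\SK$ is a non-zero
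highest weight module. By (Q1) it is isomorphic to $L(\lambda)$ and has dimension
$D(\lambda)$. So our spanning set is linearly independent in $(Ux)_\SK$. Hence it
is a basis of $Ux$, and $Ux$ embeds into $L(\lambda)$ as the submodule generated
by a highest weight vector.
\end{proof}

In particular, Weyl modules are free of finite rank over $\SA$, and so is every
module with a Weyl filtration.

\section{Contravariant forms and gluing}

This section contains the construction of the modules $T(\lambda)$.

\subsection{Weyl lattices}
Let $\tau$ be the antiautomorphism of $U$ that fixes $U^0$ pointwise and
exchanges $e_\alpha^{[n]}$ and $f_\alpha^{[n]}$. The \emph{dual} $dM$ of a module
$M$ is $\bigoplus M_\mu^\ast$, with $U$ acting through $\tau$. We call $M$
\emph{tilting} if $M$ and $dM$ have Weyl filtrations.

A \emph{contravariant form} on $M$ is a symmetric bilinear form $b$ for which
distinct weight spaces are orthogonal and $b(ux,y)=b(x,\tau(u)y)$ for $u\in U$.
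A bilinear form $b$ on a free $\SA$-module $N$ of finite rank is
\emph{unimodular} if it identifies $N$ with $N^\ast$. This holds if and only if
the reduction $\ol b$ on $\ol N$ is non-degenerate.

\begin{definition}
A \emph{Weyl lattice} is a module $M$ that has a Weyl filtration, together with
an $\SA$-valued contravariant form $b$ that is non-degenerate on $M_\SK$.
\end{definition}

The $\SK$-dual of $L(\mu)$ is simple with highest weight $\mu$. This yields a
non-degenerate form $b_\mu$ on $L(\mu)$ with $b_\mu(w_\mu,w_\mu)=1$ and
$b_\mu(uw_\mu,y)=b_\mu(w_\mu,\tau(u)y)$. These equations determine $b_\mu$, so it
is symmetric. They also show that it takes values in $\SA$ on $W(\mu)$. Thus
$W(\mu)$ is a Weyl lattice.

\subsection{The gluing step}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem-glue}
Let $(M,b)$ be a Weyl lattice and $\mu$ a dominant weight. Suppose that $b$ is
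unimodular on $M_\nu$ for all $\nu>\mu$. Then there is a Weyl lattice $(M',b')$
containing $(M,b)$ with the following properties.
\begin{enumerate}
\item $M'/M$ has a filtration by $r\ge0$ copies of $W(\mu)$.
\item $b'$ is unimodular on $M'_\mu$.
\item Every vector in $\ol{M'_\mu}$ that is orthogonal to $\ol{M_\mu}$ lies in
$\ol{M_\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $x_1,\dots,x_n$ of $M_\mu$ such that $x_1,\dots,x_r$ reduce to a
basis of the radical of $\ol b$ on $\ol{M_\mu}$. Let $y_1,\dots,y_n$ be the dual
basis of $(M_\mu)_\SK$ with respect to $b$. Set
\[
V=M_\SK\oplus\bigl(L(\mu)\otimes_\SK\SK^r\bigr),\qquad
z_j=y_j+w_\mu\otimes\epsilon_j\quad(1\le j\le r),
\]
where $\epsilon_1,\dots,\epsilon_r$ is the standard basis of $\SK^r$. Define a
form $c$ on $\SK^r$ by $c(\epsilon_i,\epsilon_j)=-b(y_i,y_j)$, and let $b'$ be the
orthogonal sum of $b$ and $b_\mu\otimes c$. This is a $\SK$-valued contravariant
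form on $V$, and
\begin{equation}\label{eq-gram}
b'(x_i,z_j)=\delta_{ij},\qquad b'(z_i,z_j)=0.
\end{equation}
We claim that $M'=M+Uz_1+\dots+Uz_r\subset V$ has the required properties.

For $x\in M_{\mu+m\alpha}$ with $m>0$ we have
$b(E_{\alpha,m}y_j,x)=b(y_j,F_{\alpha,m}x)\in\SA$. Since $b$ is unimodular on
$M_{\mu+m\alpha}$, it follows that $E_{\alpha,m}z_j=E_{\alpha,m}y_j$ lies in $M$.
So the $z_j$ are primitive modulo $M$. Hence $M'=M+\sum U^-z_j$, and
$x_1,\dots,x_n,z_1,\dots,z_r$ is a basis of $M'_\mu$. The image of $z_j$ in
$V/(M+\sum_{i<j}Uz_i)$ is primitive. It is not a torsion element, as one sees by
projecting to $L(\mu)\otimes\epsilon_j$. Now Lemma \ref{lem-Weyl} gives (1). In
particular, $M'$ has a Weyl filtration and $\ol M$ embeds into $\ol{M'}$.

By \eqref{eq-gram} we have $b'(z_j,M')\subset\SA$. Hence
$b'(uz_j,M')=b'(z_j,\tau(u)M')\subset\SA$ for all $u\in U$, so $b'$ is
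$\SA$-valued on $M'$. Divide the basis of $M'_\mu$ into the blocks
$(x_1,\dots,x_r)$, $(x_{r+1},\dots,x_n)$ and $(z_1,\dots,z_r)$. Modulo $\fm$ the
Gram matrix is
\[
\begin{pmatrix}0&0&1\\0&G&0\\1&0&0\end{pmatrix}
\]
with $G$ invertible. This shows (2) and (3). Finally, (2) implies that $b'$ is
non-degenerate on $V_\mu$. So $c$ is non-degenerate, and therefore $b'$ is
non-degenerate on $V=M'_\SK$.
\end{proof}

\subsection{The modules $T(\lambda)$}

\begin{proposition}\label{prop-T}
For each dominant $\lambda$ there is a self-dual tilting module $T(\lambda)$ with
the following properties.
\begin{enumerate}
\item All of its weights are $\le\lambda$, and $T(\lambda)_\lambda$ is free of
rank $1$.
\item An endomorphism that acts on $T(\lambda)_\lambda$ by a unit is an
automorphism. In particular, $\End(T(\lambda))$ is local and $T(\lambda)$ is
indecomposable.
\end{enumerate}
\end{proposition}

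\begin{proof}
Call a weight $\nu$ of a Weyl lattice $(M,b)$ \emph{bad} if $b$ is not unimodular
on $M_\nu$. The bad weights are the weights of the radical of $\ol b$, which is a
submodule of $\ol M$. By Lemma \ref{lem-prim}, every maximal bad weight is
dominant.

List the dominant weights $\le\lambda$ as $\mu_0=\lambda,\mu_1,\dots,\mu_l$, in
such a way that $\mu_j>\mu_i$ implies $j<i$. We construct Weyl lattices
$W(\lambda)=M^0\subset M^1\subset\dots\subset M^l$ with weights $\le\lambda$ such
that none of $\mu_0,\dots,\mu_i$ is bad for $M^i$. Suppose that $M^{i-1}$ is
given. It has no bad weight $>\mu_i$, since a maximal one would be among
$\mu_0,\dots,\mu_{i-1}$. So we can apply Lemma \ref{lem-glue} with $\mu=\mu_i$
and call the result $M^i$. This step changes only weight spaces of weight
$\le\mu_i$, so it leaves those of weight $\mu_0,\dots,\mu_{i-1}$ unchanged.

The Weyl lattice $T=T(\lambda):=M^l$ has no bad dominant weight, hence no bad
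weight at all. So $T\cong dT$, and $T$ is tilting. Property (1) is clear.

For (2) we first show that in $\ol T$
\begin{equation}\label{eq-min}
\ker E_\mu\subset\im F_\mu\qquad\text{for all $\mu\ne\lambda$}.
\end{equation}
By Lemma \ref{lem-prim} we can assume that $\mu=\mu_i$ with $i>0$. Then
$T_\mu=M^i_\mu$. As $M^{i-1}$ is generated over $U^-$ by vectors of the weights
$\mu_0,\dots,\mu_{i-1}$, we have $\ol{M^{i-1}_\mu}\subset\im F_\mu$. By
contravariance, $\ker E_\mu$ is orthogonal to $\im F_\mu$. So part (3) of Lemma
\ref{lem-glue} gives $\ker E_\mu\subset\ol{M^{i-1}_\mu}$, and \eqref{eq-min}
follows.

Now let $\phi\in\End(T)$ act on $T_\lambda$ by a unit. Suppose that $\ol\phi$ is
not bijective, and choose $\mu$ maximal such that it has a non-zero kernel on
$\ol{T_\mu}$. Then $\mu\neq\lambda$, and $\ol\phi$ is bijective on
$\ol{T_{\delta\mu}}$. So this kernel lies in $\ker E_\mu$, hence in $\im F_\mu$.
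But $\ol\phi$ maps the finite dimensional space $\im F_\mu$ onto itself, which is
a contradiction. So $\ol\phi$ is bijective, and hence so is $\phi$. The non-units
of $\End(T)$ therefore form an ideal, namely the preimage of $\fm$ under
$\End(T)\to\End_\SA(T_\lambda)=\SA$.
\end{proof}

\subsection{An example}
Consider type $A_2$ with $\Pi=\{\alpha,\beta\}$ and $\lambda=\rho=\alpha+\beta$.
The only dominant weight below $\rho$ is $0$. The basis
$x=f_\alpha f_\beta w_\rho$, $x'=f_\beta f_\alpha w_\rho$ of $W(\rho)_0$ has the
Gram matrix $\left(\begin{smallmatrix}[2]&1\\1&[2]\end{smallmatrix}\right)$, with
determinant $[3]$. If $[3]$ is a unit, then $T(\rho)=W(\rho)$. Otherwise $[2]$ is
a unit and $r=1$. Taking $x_1=x-[2]x'$ and $x_2=x$ we find
\[
T(\rho)=W(\rho)+\SA\cdot\Bigl(\frac{x-[2]x'}{[2][3]}+w_0\Bigr)
\subset L(\rho)\oplus L(0).
\]

\section{Maximal objects}

We now recall the model category of \cite{F}. We show that tilting modules are
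maximal objects in it, and that maps into maximal objects can be extended.

\subsection{The category $\CX$}

\begin{definition}
The category $\CX$ consists of the spaces with operators $M$ such that, for all
$\mu\in X$, the $\SA$-module $M_\mu$ is finitely generated and
\begin{enumerate}
\item[(a)] $\ker E_\mu\cap\im F_\mu=0$,
\item[(b)] $\im E_\mu/\im(E_\mu F_\mu)$ is a torsion module,
\item[(c)] $\coker F_\mu$ is free.
\end{enumerate}
An object $M$ is \emph{maximal} if, for all $\mu$, every element of
$M_{\delta\mu}$ that is torsion modulo $\im(E_\mu F_\mu)$ lies in $\im E_\mu$. We
denote by $\CX^{\fin}$ the full subcategory of objects that are finitely
generated over $\SA$.
\end{definition}

These conditions restate (X1)--(X3) and Definition 3.3(2) of \cite{F}. All of
them pass to direct summands, and to finite direct sums.

\begin{lemma}\label{lem-max}
If $T$ is a tilting module, then $\mathsf S(T)$ is a maximal object in
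$\CX^{\fin}$.
\end{lemma}

\begin{proof}
As $T$ is free over $\SA$, conditions (a) and (b) follow from \eqref{eq-dec} for
$T_\SK$. The functor $H=\coker F_\mu$ on modules is right exact and commutes with
$\otimes_\SA\SK$, and $H(W(\lambda))$ is $\SA$ or $0$. Consider an exact sequence
$0\to N\to M\to W(\lambda)\to0$, where $N$ has a Weyl filtration and $H(N)$ is
free. The sequence splits over $\SK$ by (Q1), so $H(N)\to H(M)$ is injective, and
$H(M)$ is free. By induction, (c) holds for every module with a Weyl filtration,
in particular for $T$ and for $dT$.

Thus the map $F_\mu$ of $dT$ is a map between free modules with free cokernel. In
suitable bases its matrix is
$\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Its transpose is the
map $E_\mu$ of $T$, which therefore has a free cokernel too. Hence
$\mathsf S(T)$ is maximal.
\end{proof}

\subsection{Extending maps}

\begin{lemma}\label{lem-ext}
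Let $M$ and $N$ be objects in $\CX$ that have no weight $>\lambda$, and suppose
that $N$ is maximal. Then every linear map $M_\lambda\to N_\lambda$ extends to a
morphism $\phi\colon M\to N$.
\end{lemma}

\begin{proof}
We define $\phi$ on $M_\mu$, for each weight $\mu$ of $M\oplus N$, by induction
on the number of weights above $\mu$. We must arrange that $\phi$ commutes with
$E_\mu$ and $F_\mu$. For $\mu=\lambda$ this is no condition, and we take the
given map.

Let $\mu\ne\lambda$. The relations \eqref{eq-comm} express $E_\mu F_\mu$ through
operators between weight spaces of weight $>\mu$. So by induction
\begin{equation}\label{eq-EF}
E_\mu F_\mu\phi(u)=\phi(E_\mu F_\mu u)\qquad\text{for all $u\in M_{\delta\mu}$}.
\end{equation}
If $F_\mu u=0$, then $F_\mu\phi(u)=0$ by \eqref{eq-EF} and (a) for $N$. Hence we
can define $\phi$ on $\im F_\mu\subset M_\mu$ by $\phi(F_\mu u)=F_\mu\phi(u)$. By
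\eqref{eq-EF} this map commutes with $E_\mu$.

By (c), $\im F_\mu$ has a free complement in $M_\mu$. Fix a basis of it, and let
$z$ be a basis vector. By (b) there are $\xi\in\SA\setminus\{0\}$ and
$u\in M_{\delta\mu}$ with $\xi E_\mu z=E_\mu F_\mu u$. Then
$\xi\phi(E_\mu z)=E_\mu F_\mu\phi(u)$. As $N$ is maximal,
$\phi(E_\mu z)=E_\mu y$ for some $y\in N_\mu$. We set $\phi(z)=y$.
\end{proof}

\section{The classification of tilting modules}

An object of $\CX$ carries at most one $U$-module structure that induces its
grading and its operators. The functor $\mathsf R$ of \cite{F} endows it with
this structure. We need $\mathsf R$ only on the maximal objects in $\CX^{\fin}$,
and there the existence of the structure comes out of the proof below.

\begin{theorem}\label{thm-main}
Let $\SA$ be a $\SZ$-algebra that is a generic local Noetherian domain.
\begin{enumerate}
\item Let $\lambda$ be dominant. Up to isomorphism, $\CX$ contains exactly one
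indecomposable maximal object $S_{\max}(\lambda)$ with highest weight $\lambda$.
It lies in $\CX^{\fin}$, and $\mathsf R(S_{\max}(\lambda))\cong T(\lambda)$ is an
indecomposable self-dual tilting module with local endomorphism ring.
\item The functors $\mathsf S$ and $\mathsf R$ are mutually inverse equivalences
between the tilting modules and the maximal objects in $\CX^{\fin}$.
\item Every tilting module is isomorphic to
$T(\lambda_1)\oplus\dots\oplus T(\lambda_k)$ for some dominant weights
$\lambda_1,\dots,\lambda_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $S(\lambda)=\mathsf S(T(\lambda))$. By Lemma \ref{lem-max} and Proposition
\ref{prop-T}, this is an indecomposable maximal object in $\CX^{\fin}$ with
highest weight $\lambda$.

Let $M$ be a maximal object in $\CX$, and let $\lambda$ be a maximal weight of
$M$ that is dominant. We claim that $S(\lambda)$ is a direct summand of $M$. By
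(c), $M_\lambda$ is free and non-zero. So there are linear maps
$S(\lambda)_\lambda\to M_\lambda\to S(\lambda)_\lambda$ whose composition is the
identity. By Lemma \ref{lem-ext} they extend to morphisms
$S(\lambda)\to M\to S(\lambda)$. The composition of these is an automorphism by
Proposition \ref{prop-T}. This proves the claim.

In particular, every indecomposable maximal object with highest weight $\lambda$
is isomorphic to $S(\lambda)$. Together with Proposition \ref{prop-T} this gives
(1).

If $M$ is a maximal object in $\CX^{\fin}$, then its maximal weights are dominant
by Lemma \ref{lem-prim}. By the claim and induction on $\dim_\SK M_\SK$,
\[
M\cong S(\lambda_1)\oplus\dots\oplus S(\lambda_k)
=\mathsf S\bigl(T(\lambda_1)\oplus\dots\oplus T(\lambda_k)\bigr)
\]
for some dominant weights $\lambda_i$. So $M$ carries a $U$-module structure that
induces its grading and its operators, and this structure makes it a tilting
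module. As $\mathsf S$ is fully faithful, this and Lemma \ref{lem-max} prove (2).
Applying the same decomposition to $M=\mathsf S(T)$ for a tilting module $T$
gives (3).
\end{proof}

\section*{A list of notations}

\noindent
\begin{tabular}{ll}
$\SK$, $\fm$ & quotient field and maximal ideal of $\SA$\\
$M_\SK$, $\ol M$ & $M\otimes_\SA\SK$ and $M/\fm M$\\
$M_{\delta\mu}$ & the direct sum of the $M_{\mu+n\alpha}$ with $\alpha\in\Pi$, $n>0$\\
$E_\mu$, $F_\mu$ & the maps $M_\mu\to M_{\delta\mu}$ and $M_{\delta\mu}\to M_\mu$\\
$L(\lambda)$, $D(\lambda)$ & the simple module over $\SK$ and its dimension\\
$W(\lambda)$, $T(\lambda)$ & Weyl module and indecomposable tilting module\\
$\mathsf S$, $\mathsf R$ & forgetting and restoring the $U$-module structure
\end{tabular}

\end{document}
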